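\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\numberwithin{equation}{section}

\def\AA{{\mathbb A}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\pp{{\mathfrak p}}
\def\eps{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sep}{\mathrm{sep}}

\title{Curves of large gonality with many rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a square prime power. We show that the largest number of rational points on a curve over $\FF_q$ of genus at most $G$ and gonality at most $\Gamma$ is asymptotic to $\min\{(\sqrt q-1)G,\,(q+1)\Gamma\}$. Thus the Drinfeld--Vl\u{a}du\c{t} bound and the gonality bound can be attained together, which gives an asymptotic answer to a question of van der Geer. For $q\geq 361$ we also show that every large integer $\gamma$ is the gonality of a curve with $\gamma(q+1)$ rational points and genus at most $20\sqrt q\,\gamma$. This is best possible up to the constant. Our methods are based on Frobenius equations with bounded ramification and on the linear analogue of Kneser's theorem.
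\end{abstract}

\maketitle

\section{Introduction}

This article is about how the genus and the gonality of a curve over a finite field jointly limit its number of rational points. Curves are smooth, projective and geometrically integral. Let $q$ be a power of a prime $p$, and let $N_q(g)$ be the largest number of rational points on a curve of genus $g$ over $\FF_q$. Drinfeld and Vl\u{a}du\c{t} \cite{DV} proved that
\begin{equation}\label{eq:DV}
N_q(g)\leq(\sqrt q-1+o(1))\,g\qquad\text{as } g\to\infty.
\end{equation}
For square $q$ the constant is sharp, by work of Ihara \cite{Ihara} and of Tsfasman, Vl\u{a}du\c{t} and Zink \cite{TVZ}. A second bound involves the \emph{gonality} $\gamma$ of a curve $C$, the least degree of a non-constant map $C\to\PP^1$ over $\FF_q$. Counting points fibre by fibre gives
\begin{equation}\label{eq:gon}
\#C(\FF_q)\leq\gamma(q+1).
\end{equation}

Van der Geer \cite{vdG} asked for the largest number $N_q(g,\gamma)$ of rational points on a curve of genus $g$ and gonality $\gamma$. Faber and Grantham \cite{FG1,FG2} computed it in small cases, and conjectured that it equals $\gamma(q+1)$ once $g$ is large in terms of $q$ and $\gamma$. Vermeulen \cite{Ver} proved this for odd $q$. For every $q$, Faber and Vermeulen \cite{FV} obtained equality for infinitely many $g$ by means of abelian covers.

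In these results the gonality is fixed, so \eqref{eq:DV} plays no role. The two bounds compete when $g$ is about $\sqrt q\,\gamma$, and the constructions just mentioned do not reach this range. The curves in \cite{Ver} have genus at least of order $q\gamma^3$, and for abelian covers attaining \eqref{eq:gon} the ratio $g/\gamma$ tends to infinity with $\gamma$ \cite{FPS}. Our first result says that, for square $q$, the two bounds are asymptotically the only constraints.

\begin{thm}\label{thm:asymp}
Let $q$ be a square. As the integers $G$ and $\Gamma$ tend to infinity independently,
\[
\max_{g\leq G,\ \gamma\leq\Gamma}N_q(g,\gamma)\ \sim\ \min\{(\sqrt q-1)G,\ (q+1)\Gamma\}.
\]
\end{thm}

This follows from a construction over an arbitrary finite field. Throughout the article we write
\[
q=rs,\qquad\text{where $r,s$ are powers of $p$ with $r=s$ or $r=ps$.}
\]
If $q$ is a square, then $r=s=\sqrt q$ and $(q-1)/(r+1)=\sqrt q-1$.

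\begin{thm}\label{thm:both}
For every $q$ there are integers $\gamma_1<\gamma_2<\cdots$ with $\gamma_{i+1}/\gamma_i\to1$, and curves $C_i$ over $\FF_q$ of gonality $\gamma_i$, such that
\[
\#C_i(\FF_q)=\gamma_i(q+1)>\frac{q-1}{r+1}\,\big(g(C_i)-1\big).
\]
\end{thm}

The closest earlier result is the first optimal tower of Garcia and Stichtenoth \cite{GS}. In it $q-1$ of the rational points of $\PP^1$ split completely, and the degrees are the powers of $\sqrt q$. Deolalikar \cite{Deo} gave towers in which all $q+1$ points split, but to our knowledge no tower with this property was known to attain \eqref{eq:DV}.

The gonalities in Theorem \ref{thm:both}, like the degrees in any tower, are composite and far from arbitrary. Our second construction reaches every large gonality, including the primes, at the cost of a constant factor in the genus.

\begin{thm}\label{thm:every}
Suppose that $q$ is not prime and that $r\geq19$. Then for every sufficiently large integer $\gamma$ there is a curve over $\FF_q$ of gonality $\gamma$, with $\gamma(q+1)$ rational points, and of genus at most $20r\gamma$.
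\end{thm}

Let $g_q(\gamma)$ be the least $g$ with $N_q(g,\gamma)=\gamma(q+1)$, or $\infty$ if there is none. For square $q$, the last two theorems and \eqref{eq:DV} give
\[
\liminf_{\gamma\to\infty}\frac{g_q(\gamma)}{\gamma}=\frac{q+1}{\sqrt q-1},
\qquad
\limsup_{\gamma\to\infty}\frac{g_q(\gamma)}{\gamma}\leq20\sqrt q\quad\text{if } q\geq361.
\]
For $q=p^{2m+1}$ with $m\geq1$, the ratio of points to genus in both theorems is within an absolute constant of the one obtained by Bassa, Beelen, Garcia and Stichtenoth \cite{BBGS} with no condition on the gonality.

We bound the genus but do not prescribe it. So we do not determine $N_q(g,\gamma)$ for each individual pair $(g,\gamma)$, and we do not settle whether $N_q(g)/g$ converges; see \cite{EHKPWZ} for that problem.

Both constructions use equations which become $z^q=z$ above the points that are to split. The difficulty is to keep the ramification small. We achieve this by raising suitable terms to the power $s$, which lies halfway to the Frobenius. For Theorem \ref{thm:both} the equations are linear and define Lang torsors \cite{Lang}, a source of covers of the line used for instance by Nori \cite{Nori}. For Theorem \ref{thm:every} they are non-linear, and are designed so that a prescribed number of sheets split off. For a suitable choice of coefficients the remaining sheets form a single curve. We prove this by counting points on average, an approach to irreducibility also used by Poonen and Slavov \cite{PS}.

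For square $q$, we expect the curves in Theorem \ref{thm:both} to be twists of Drinfeld modular curves whose place at infinity has degree two. We neither prove nor use this. See \cite{Elk,BBN,HZ} for optimal towers of Drinfeld modular curves.

\section{Ramification of Frobenius equations}

This section contains the genus bounds for both constructions. We bound the different of an extension by showing that its generators have Taylor series with a large radius of convergence. This is an equal characteristic form of an argument of Fontaine \cite[Sec.~1]{Fon}; see also \cite{AS}.

Let $k=\overline{\FF_q}$ and $K=k((\pi))$, and let $v$ be the valuation on $K^{\sep}$ with $v(\pi)=1$. By Hensel's lemma, the Taylor map $f(\pi)\mapsto f(\pi+\eps)$ extends uniquely to a ring homomorphism
\[
\theta\colon K^{\sep}\to K^{\sep}[[\eps]]
\]
with $\theta(y)\equiv y\bmod\eps$. The series $\theta(y)$ has coefficients in $K(y)$, and its coefficient of $\eps$ is $dy/d\pi$.

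Fix a rational number $a\geq1$. For a series with coefficients in a finite extension of $K$, put
\[
w\Big(\sum_m c_m\eps^m\Big)=\inf_m\,\big(v(c_m)+ma\big).
\]
The series with $w>-\infty$ form a ring. For a non-zero series in this ring the infimum is attained, so $w$ is a valuation on it by Gauss's lemma. For a vector or a matrix, $w$ denotes the minimum over the entries.

If $f\in K$, then the coefficient of $\eps^m$ in $\theta(f)$ has valuation at least $v(f)-m$, and it is integral if $f$ is. Hence $w(\theta(f))=v(f)$, and
\begin{equation}\label{eq:taylor}
w(\theta(f)-f)\geq
\begin{cases}
v(f)+a-1&\text{for } f\in K,\\
a&\text{for } f\in k[[\pi]].
\end{cases}
\end{equation}

\begin{defn}
An element $y\in K^{\sep}$ is \emph{$a$-bounded} if $w(\theta(y))>-\infty$. Let $\pp$ be a place of degree two of a rational function field $\FF_q(x)$. An element of $\FF_q(x)^{\sep}$ is \emph{$a$-bounded at $\pp$} if its image is $a$-bounded under every $\FF_q$-embedding into $K^{\sep}$ that sends $x$ to $\alpha+\pi$, where $\alpha\in k$ is one of the two points above $\pp$.
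\end{defn}

The $a$-bounded elements form a $K$-subalgebra of $K^{\sep}$, and therefore a field.

\begin{lem}\label{lem:genus}
Let $F/\FF_q(x)$ be a separable extension of degree $n$ with constant field $\FF_q$. Suppose that it is unramified outside a place $\pp$ of degree two, and is generated by elements that are $a$-bounded at $\pp$. Then
\[
g(F)-1<(a-1)n.
\]
\end{lem}

\begin{proof}
Let $L/K$ be the completion of $kF$ at a point above $\pp$, with ramification index $e$. All elements of $L$ are $a$-bounded. So $w\circ\theta$ is a valuation on $L$ that agrees with $v$ on $K$, and since $K$ is complete it agrees with $v$ on $L$. For a uniformizer $y$ of $L$ this gives
\[
v(dy/d\pi)+a\geq w(\theta(y))=v(y)>0.
\]
The different exponent $e\,v(d\pi/dy)$ is therefore smaller than $ae$. The ramification indices above $\pp$ add up to $2n$, so the Riemann--Hurwitz formula gives $2g(F)-2<-2n+2an$.
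\end{proof}

For a vector or matrix $M$ and a power $j$ of $p$, let $M^{(j)}$ be obtained by raising each entry to the power $j$. We first treat linear equations.

\begin{lem}\label{lem:linear}
Let $M_0,M_1\in\GL_m(K)$ be such that $M_i$ and $\pi M_i^{-1}$ have entries in $k[[\pi]]$. If $U\in\GL_m(K^{\sep})$ satisfies
\[
U^{(q)}=M_1^{(s)}M_0\,U,
\]
then the entries of $U$ are $a$-bounded for $a=1+\frac{r+1}{q-1}$.
\end{lem}

\begin{proof}
Put $\kappa=\frac{r+1}{q-1}$ and $b=\frac{s+1}{q-1}$. Since $q=rs$ and $r\geq s$, we have
\[
\kappa\geq b,\qquad s\kappa-1=b,\qquad qb-(s+1)=b.
\]
Let $L$ be generated over $K$ by the entries of $U$. For $c>0$ let $H_c$ be the set of matrices $X$ over $L[[\eps]]$ with $X\equiv1\bmod\eps$ and $w(X-1)\geq c$. This is a group, and it is closed in the $\eps$-adic topology.

Put $A_i=\theta(M_i)^{-1}M_i$. Then $A_i^{-1}=1+M_i^{-1}(\theta(M_i)-M_i)$, so $A_i\in H_\kappa$ by \eqref{eq:taylor}. Put also $M=M_1^{(s)}M_0$. Applying $\theta$ to the equation for $U$ shows that $\theta(U)U^{-1}$ is a fixed point of
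\[
\Phi(X)=A_0\cdot\big(M_0^{-1}A_1^{(s)}M_0\big)\cdot\big(M^{-1}X^{(q)}M\big).
\]
The map $\Phi$ is an $\eps$-adic contraction on the matrices congruent to $1$ modulo $\eps$. Its only fixed point there is the limit of $1,\Phi(1),\Phi(\Phi(1)),\dots$.

If $X\in H_b$, then the three factors of $\Phi(X)$ lie in $H_\kappa$, $H_{s\kappa-1}$ and $H_{qb-(s+1)}$ respectively. So $\Phi$ preserves $H_b$, and hence $\theta(U)U^{-1}\in H_b$. In particular $w(\theta(U))>-\infty$.
\end{proof}

The same argument applies to non-linear equations of bounded degree.

\begin{lem}\label{lem:nonlinear}
Assume that $s>1$ and $r\geq19$. For $j=1,2$ let $t_j=\varphi_j^q-\varphi_j$, where $\varphi_j\in K$ and $v(\varphi_j)\geq-1$. Let $F_{ij}\in k[X_1,\dots,X_n]$ have degree at most $9$. If $z\in(K^{\sep})^n$ satisfies
\[
z_i^q-z_i=t_1F_{i1}(z)^s+t_2F_{i2}(z)^s\qquad(i=1,\dots,n),
\]
then the $z_i$ are $a$-bounded for $a=20r+1$.
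\end{lem}

\begin{proof}
Let $h=\max_i(-v(z_i))$. If $h>0$, then the equation for an index attaining this maximum gives $qh\leq q+9sh$, so $h\leq r/(r-9)$. In all cases $v(z_i)\geq-2$ for every $i$.

Put $b=(q+16s)/(s-1)$. If $s=r$ then $b\leq r+18$. Otherwise $s\leq r/2$ and $b\leq2r+32$. In both cases
\[
(a-2)-18s\geq b,\qquad -q+s(b-16)=b.
\]
Let $L=K(z)$. The vector $\theta(z)-z$ is a fixed point of the map $\Phi$ on $(\eps L[[\eps]])^n$ given by
\begin{align*}
\Phi(\delta)_i=\delta_i^q&-\sum_j\big(\theta(t_j)-t_j\big)F_{ij}(z+\delta)^s\\
&-\sum_jt_j\big(F_{ij}(z+\delta)-F_{ij}(z)\big)^s.
\end{align*}
Since $s>1$ is a power of $p$, this map is an $\eps$-adic contraction. So its fixed point is the limit of the iterates of $0$.

Suppose that $w(\delta)\geq b$. Then
\[
w\big(F_{ij}(z+\delta)\big)\geq-18,\qquad w\big(F_{ij}(z+\delta)-F_{ij}(z)\big)\geq b-16.
\]
We also have $v(t_j)\geq-q$. Moreover $w(\theta(t_j)-t_j)\geq a-2$, by \eqref{eq:taylor} applied to $\varphi_j$. It follows that $w(\Phi(\delta))\geq b$. Hence $w(\theta(z)-z)\geq b$.
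\end{proof}

\section{Products of subspaces}

For $\FF_q$-subspaces $A,B$ of an extension of $\FF_q$, let $AB$ be the span of all products of an element of $A$ with an element of $B$. We need the analogue of Kneser's addition theorem due to Hou, Leung and Xiang. We state it only for an extension of prime degree, where there are no intermediate fields.

\begin{thm}[\cite{HLX}]\label{thm:kneser}
Let $d$ be a prime and let $A,B$ be non-zero $\FF_q$-subspaces of $\FF_{q^d}$. Then
\[
\dim AB\geq\min\{d,\ \dim A+\dim B-1\}.
\]
\end{thm}

For $z\in\FF_{q^d}^n$ let $V_z$ be the $\FF_q$-span of $1,z_1,\dots,z_n$. Then $V_z^4$ is the set of values at $z$ of the polynomials over $\FF_q$ of degree at most $4$. The following consequence will bound the average number of solutions of our equations.

\begin{cor}\label{cor:kneser}
Let $d\leq3n$ be a prime and let $T\subseteq\FF_{q^d}$ be a subspace of dimension $2$. For each $z$ in a subset $S\subseteq\FF_{q^d}^n$, let $A_z\subseteq\FF_{q^d}$ be a subspace with $\dim A_z\geq\dim V_z^4$. Then
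\[
\sum_{z\in S}\big(\#(TA_z)\big)^{-n}\leq1+dq^{-n}.
\]
\end{cor}

\begin{proof}
If $\dim V_z=m$, then repeated use of Theorem \ref{thm:kneser} gives $\dim TA_z\geq\min\{d,4m-2\}$. The terms with $4m-2\geq d$ contribute at most $q^{dn}q^{-dn}=1$ in total.

For any other $m$, there are at most $q^{d(m-1)}$ subspaces of dimension $m$ containing $1$. Each of them equals $V_z$ for at most $q^{mn}$ vectors $z$. So the terms with this value of $m$ contribute at most
\[
q^{d(m-1)+mn-(4m-2)n}=q^{(m-1)(d-3n)-n}\leq q^{-n}.
\]
There are at most $d$ values of $m$.
\end{proof}

\section{Constructing curves that attain both bounds}

Here we prove Theorems \ref{thm:both} and \ref{thm:asymp}. Let $q$ be any prime power. For this section and the next, fix an irreducible polynomial
\[
P(X)=X^2-\tau X+\nu\in\FF_q[X].
\]
The argument has five steps.
\begin{enumerate}
\item Write down a family of linear Frobenius equations over $\FF_q(t)$.
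\item Show that $t=0$ splits in the resulting fields, and bound their genus.
\item Find a rational subfield whose $q+1$ rational places all lie above $t=0$.
\item Show that the degrees over this subfield are multiplicatively dense.
\item Deduce the two theorems.
\end{enumerate}

We use the following facts \cite{Lang}. For $M\in\GL_m(\FF_q(t))$, the equation $U^{(q)}=MU$ defines an \'etale $\GL_m(\FF_q)$-torsor over the open subset of $\PP^1$ where $M$ is regular and invertible. Choose a solution $U\in\GL_m(\FF_q(t)^{\sep})$. The Galois group acts by $\sigma(U)=U\rho(\sigma)$, with $\rho(\sigma)\in\GL_m(\FF_q)$.

Let $L(M)$ be the extension of $\FF_q(t)$ generated by the ratios of the non-zero entries of $U$. It is Galois, and its group is the image of $\rho$ modulo scalars.

\subsection*{Step 1.}
Let $y$ be a variable, and consider the matrices over $\FF_q[y]$
\[
B=\begin{pmatrix}0&-\nu\\1&\tau\end{pmatrix},\qquad
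B'=\begin{pmatrix}y&-y^2+\tau^sy-\nu^s\\1&\tau^s-y\end{pmatrix}.
\]
Their characteristic polynomials are $P(X)$ and $X^2-\tau^sX+\nu^s$. For a non-constant $f\in\FF_q[y]$, let $B_f$ and $B'_f$ be the matrices over $\FF_q$ by which they act on $(\FF_q[y]/(f))^2$, in some basis. Put
\[
M_f=(1-t^sB'_f)(1-tB_f),\qquad L_f=L(M_f).
\]
Let $\Omega$ be the compositum of $L(1-tB)$ and all the fields $L_f$. Let $\pp$ be the place of degree two defined by $\Delta(t)=1-\tau t+\nu t^2$.

\subsection*{Step 2.}
All subfields of $\Omega$ have small genus.

\begin{lem}\label{lem:omega}
Let $F\subseteq\Omega$ be a finite extension of $\FF_q(t)$. Then the place $t=0$ splits completely in $F$, and
\[
g(F)-1<\frac{r+1}{q-1}\,[F:\FF_q(t)].
\]
\end{lem}

\begin{proof}
Let $B''_f$ be the matrix over $\FF_q$ with $(B''_f)^{(s)}=B'_f$. Then
\[
M_f=(1-tB''_f)^{(s)}(1-tB_f),\qquad P(B_f)=P(B''_f)=0.
\]
Any matrix $A$ with $P(A)=0$ is invertible and satisfies
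\[
(1-tA)\big(1-t(\tau-A)\big)=\Delta(t).
\]
So $M_f$ is regular and invertible away from $\pp$ and $\infty$, and the hypotheses of Lemma \ref{lem:linear} hold at both points above $\pp$. Hence $L_f$ is unramified outside $\pp$ and $\infty$, and its elements are $a$-bounded at $\pp$ for $a=1+\frac{r+1}{q-1}$.

To treat $\infty$, take $\xi$ with $\xi^{q-1}=t^{s+1}$. If $U$ is a solution for $M_f$, then $U/\xi$ is a solution for $t^{-s-1}M_f$, and its entries have the same ratios. The matrix $t^{-s-1}M_f$ is regular and invertible at $\infty$, so $L_f$ is unramified there. Finally $M_f(0)=1$, so the fibre of the torsor at $t=0$ consists of rational points. Thus $t=0$ splits completely in $L_f$.

The same statements hold for $L(1-tB)$, on taking $M_1=1$ in Lemma \ref{lem:linear} and $\xi^{q-1}=t$. All of them pass to composita and to subfields, so they hold for $F$. Since $F$ has a rational place, its constant field is $\FF_q$. Now apply Lemma \ref{lem:genus}.
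\end{proof}

\subsection*{Step 3.}
Let $(z_1,z_2)$ be a column of a solution for $1-tB$, so that
\[
z_1^q=z_1+\nu tz_2,\qquad z_2^q=-tz_1+(1-\tau t)z_2.
\]
Then $z_2\neq0$, and the element $u=z_1/z_2$ of $\Omega$ satisfies
\[
t=\frac{u^q-u}{u^{q+1}+\tau u^q+\nu}.
\]
At a point $c\in\FF_q$ the denominator takes the value $P(-c)\neq0$. Hence $[\FF_q(u):\FF_q(t)]=q+1$, and the zeros of $t$ are exactly the $q+1$ rational places of $\FF_q(u)$.

Now let $F\subseteq\Omega$ be an extension of $\FF_q(u)$ of degree $\gamma$, and let $C$ be the corresponding curve. By Lemma \ref{lem:omega}, every rational place of $\FF_q(u)$ splits completely in $F$, and
\begin{equation}\label{eq:both}
\#C(\FF_q)=\gamma(q+1)>\frac{q-1}{r+1}\,\big(g(C)-1\big).
\end{equation}
The function $u$ has degree $\gamma$, and \eqref{eq:gon} rules out a non-constant function of smaller degree. So $C$ has gonality $\gamma$.

\subsection*{Step 4.}
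Let $D$ be the set of degrees $[F:\FF_q(u)]$ of the finite extensions $F$ of $\FF_q(u)$ inside $\Omega$. Fix a prime $\ell\neq p$. We first show that $\Omega$ is large at both $\ell$ and $p$.

\begin{lem}\label{lem:large}
Every power of $\ell$ divides $[L_f:\FF_q(t)]$ for some $f$. The compositum $L_\infty$ of the fields $L_{y^n}$, $n\geq1$, is an infinite Galois pro-$p$ extension of $L_y$.
\end{lem}

\begin{proof}
Reducing $U^{(q)}=M_fU$ at a place above $t=1$ shows that $\rho$ maps a Frobenius element there to a conjugate of $M_f(1)$. So the order of $M_f(1)$ modulo scalars divides $[L_f:\FF_q(t)]$. The matrix $M_f(1)$ gives the action of
\[
N(y)=(1-B')(1-B)
\]
on $(\FF_q[y]/(f))^2$. The determinant of $N(y)$ is a non-zero constant, and its trace is a polynomial of degree $2$ in $y$.

Let $\zeta\in k$ be a root of unity of order $\ell^n$. Choose $\mu\in k$ with $\mu^2\zeta=\det N$, and then $y_0\in k$ such that $N(y_0)$ has trace $\mu+\mu\zeta$. The eigenvalues of $N(y_0)$ are $\mu$ and $\mu\zeta$, so its order modulo scalars is divisible by $\ell^n$. Taking for $f$ the minimal polynomial of $y_0$ proves the first statement.

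No positive power of $N(y)$ is a scalar in $\FF_q^\times$, since its trace is transcendental over $\FF_q$. So the order of $M_{y^n}(1)$ modulo scalars tends to infinity with $n$, and $L_\infty$ has infinite degree.

In a basis adapted to the powers of $y$, the matrix $M_{y^n}$ is block triangular with all diagonal blocks equal to $M_y$. So the $\FF_q$-space of vectors $z$ with $z^{(q)}=M_{y^n}z$ has a Galois-stable filtration whose graded pieces embed in the corresponding space for $M_y$. An automorphism that fixes $L_y$ acts on the latter space as a scalar. It therefore acts on the former as this scalar times a unipotent map, so it has $p$-power order on $L_{y^n}$.
\end{proof}

\begin{lem}\label{lem:dense}
For every $\eta>0$ and all sufficiently large $\Gamma$, the set $D$ meets the interval $[e^{-\eta}\Gamma,\Gamma]$.
\end{lem}

\begin{proof}
Since $\log\ell/\log p$ is irrational, we can choose $J$ such that the numbers $j\log\ell$ with $0\leq j\leq J$ meet every interval of length $\eta$ modulo $\log p$. Put $F_0=\FF_q(u)L_y$. By Lemma \ref{lem:large} there is an $f$ for which the Galois extension $F_0L_f/F_0$ has degree divisible by $\ell^J$. Its group has subgroups of orders $1,\ell,\dots,\ell^J$. So for some integer $m$ there are intermediate fields of degrees $m,m\ell,\dots,m\ell^J$ over $\FF_q(u)$.

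If $F$ is one of these fields, then $FL_\infty/F$ is an infinite Galois pro-$p$ extension. It has a subextension of degree $p^i$ for every $i\geq0$. Thus $D$ contains $m\ell^jp^i$ for all $0\leq j\leq J$ and $i\geq0$. These numbers meet $[e^{-\eta}\Gamma,\Gamma]$ as soon as $\Gamma\geq e^\eta m\ell^J$.
\end{proof}

\subsection*{Step 5.}
Let $\gamma_1<\gamma_2<\cdots$ be the elements of $D$. Lemma \ref{lem:dense} says that $\gamma_{i+1}/\gamma_i\to1$. Together with Step 3, this proves Theorem \ref{thm:both}.

Now let $q$ be a square. The upper bound in Theorem \ref{thm:asymp} follows from \eqref{eq:DV} and \eqref{eq:gon}. For the lower bound put
\[
\Gamma'=\min\Big\{\Gamma,\ \frac{\sqrt q-1}{q+1}\,G\Big\},
\]
and let $\gamma$ be the largest element of $D$ with $\gamma\leq\Gamma'$. By \eqref{eq:both}, the corresponding curve has $g-1<G$, so its genus is at most $G$. Its gonality is at most $\Gamma$, and it has $\gamma(q+1)\sim(q+1)\Gamma'$ rational points. This proves Theorem \ref{thm:asymp}.

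\section{Constructing curves of every large gonality}

It remains to prove Theorem \ref{thm:every}. So assume that $s>1$ and $r\geq19$. Let $\gamma$ be large in terms of $q$, and define $n$ by $q^{n-1}<\gamma\leq q^n$. We proceed as follows.
\begin{enumerate}
\item Find a closed subset $Z\subseteq\AA^n$, given by simple equations, whose complement has exactly $\gamma$ rational points.
\item Write down a family of covers of the line of degree $q^n$ in which the sheets inside $Z$ split off, leaving a cover of degree $\gamma$.
\item Bound the average number of points of this cover over a large extension of $\FF_q$.
\item Deduce that some member of the family is irreducible, and check that it has the required properties.
\end{enumerate}

\subsection*{Step 1.}
For $I\subseteq\{1,\dots,n\}$ let $Z_I\subseteq\AA^n$ be the subspace defined by $X_i=0$ for all $i\in I$. Removing such subspaces will fix the leading digits of $\gamma$, and one further variety will fix the rest.

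\begin{lem}\label{lem:count}
If $\gamma$ is sufficiently large, then there are pairwise disjoint non-empty subsets of $\{1,\dots,n\}$, called blocks, and a finite set $\mathcal Q\subseteq\FF_q[X_1,\dots,X_n]$ of polynomials of degree at most $4$, such that
\[
Z=V(\mathcal Q)\cup\bigcup_{I\text{ a block}}Z_I
\]
satisfies $\#(\FF_q^n\setminus Z)=\gamma$.
\end{lem}

\begin{proof}
Let $c$ be the least integer with $\binom c3\geq qn$, so that $c=O_q(n^{1/3})$. Put $\beta=\gamma/q^n\in(1/q,1]$ and $\beta_0=1$. For $j=1,\dots,c$ in turn, let $a_j\geq0$ be the largest integer for which
\[
\beta_j:=\beta_{j-1}(1-q^{-j})^{a_j}\geq\beta.
\]
Then $\beta_j(1-q^{-j})<\beta\leq\beta_j$. From $(1-1/q)^{a_1}>1/q$ we get $a_1<q\log q$. For $j\geq2$ we have $(1-q^{-j})^{a_j}>1-q^{1-j}$, which gives $a_j<2q$. So $\sum_jja_j=O_q(n^{2/3})$, and for large $\gamma$ this is at most $m:=n-c$.

For each $j$ choose $a_j$ blocks of size $j$, all pairwise disjoint and contained in $\{1,\dots,m\}$. Let $W\subseteq\FF_q^m$ be the set of vectors that are non-zero on every block. Then $\#W=\beta_cq^m$, so
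\[
q^c\,\#W=\gamma+e\qquad\text{with } 0\leq e<\#W.
\]
It suffices to find $\mathcal Q$ with exactly $e$ common zeros in $W\times\FF_q^c$.

For $0\leq i\leq m$ let $w_i$ be the number of vectors in $W$ whose first $i$ coordinates equal $1$. Then $w_0=\#W$ and $w_m=1$. Replacing a coordinate by $1$ preserves $W$, so $w_{i-1}\leq qw_i$. Successive division with remainder therefore gives
\[
e=\sum_{i=1}^me_iw_i\qquad\text{with } 0\leq e_i<q.
\]
Call the last $c$ variables tags. Since $\sum_ie_i\leq\binom c3$, there are pairwise disjoint families $\mathcal T_1,\dots,\mathcal T_m$ of three-element sets of tags with $\#\mathcal T_i=e_i$. Put
\[
\lambda_i=\sum_{S\in\mathcal T_i}\ \prod_{X\in S}X.
\]
Let $\mathcal Q$ consist of
\begin{itemize}
\item $X^2-X$ for every tag $X$, and all products of four distinct tags,
\item $1-\sum_i\lambda_i$,
\item $\lambda_i\cdot(X_j-1)$ for $1\leq j\leq i\leq m$.
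\end{itemize}
The first two conditions say that the tags form the indicator vector of a member of some $\mathcal T_i$. In that case $\lambda_i=1$ and the other $\lambda$'s vanish, so the third condition says that $X_1=\dots=X_i=1$. The number of common zeros in $W\times\FF_q^c$ is thus $\sum_ie_iw_i=e$.
\end{proof}

\subsection*{Step 2.}
For each $i$ we define an $\FF_q$-space $E_i$ of polynomials of degree at most $9$. Let $Q$ run over $\mathcal Q$, and $\mu$ over the monomials of degree at most $4$. If $i$ lies in a block $I$, then $E_i$ is spanned by the products $QX_j\mu$ with $j\in I$. Otherwise $E_i$ is spanned by the products $Q\mu$.

On a projective line with coordinate $x$, let $\pp$ now be the place $P(x)=0$, and put $\mathcal U=\PP^1\setminus\{\pp\}$. Put
\[
\varphi_1=\frac1{P(x)},\qquad\varphi_2=\frac x{P(x)},\qquad t_j=\varphi_j^q-\varphi_j.
\]
The functions $t_1,t_2$ are regular on $\mathcal U$ and vanish on $\PP^1(\FF_q)$. Given $F_{i1},F_{i2}\in E_i$, let $Y\subseteq\mathcal U\times\AA^n$ be defined by
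\begin{equation}\label{eq:system}
z_i^q-z_i=t_1F_{i1}(z)^s+t_2F_{i2}(z)^s\qquad(i=1,\dots,n).
\end{equation}
Let $Y^\circ\subseteq Y$ be the open subset where $z\notin Z$.

\begin{lem}\label{lem:cover}
The map $Y^\circ\to\mathcal U$ is finite \'etale of degree $\gamma$, and its fibres above $\PP^1(\FF_q)$ consist of rational points. Every connected component of $Y^\circ$ is geometrically integral, and its smooth compactification has genus at most $20r\gamma$.
\end{lem}

\begin{proof}
The right hand sides of \eqref{eq:system} have degree at most $9s<q$ in $z$, so $Y$ is finite over $\mathcal U$. Since $p$ divides $s$, the Jacobian matrix with respect to $z$ is minus the identity. So $Y$ is \'etale over $\mathcal U$. Its fibre above a rational point is $\FF_q^n$.

Let $I$ be a block. On $Z_I$ the equations with $i\in I$ hold identically, and the others form a system of the same shape in the remaining variables. So the part of $Y$ inside $Z_I$ is itself finite \'etale over $\mathcal U$, and is a union of components of $Y$.

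On $V(\mathcal Q)$ all the $F_{ij}$ vanish. So the part of $Y$ inside $V(\mathcal Q)$ consists of the constant sections given by the rational points of $V(\mathcal Q)$. These are also components of $Y$.

Hence $Y^\circ$ is a union of components of $Y$. Its fibre above a rational point is $\FF_q^n\setminus Z$, which has $\gamma$ elements. Each component is smooth and has a rational point, so it is geometrically integral. Its function field is generated over $\FF_q(x)$ by the $z_i$ and has degree at most $\gamma$. Lemmas \ref{lem:nonlinear} and \ref{lem:genus} now give $g-1<20r\gamma$.
\end{proof}

\subsection*{Step 3.}
Since $n$ is large, there is an odd prime $d$ with $5n/2\leq d\leq3n$.

\begin{lem}\label{lem:average}
The polynomials $F_{ij}\in E_i$ can be chosen so that
\[
\#Y^\circ(\FF_{q^d})\leq q^d(1+dq^{-n})+\gamma(q+1).
\]
\end{lem}

\begin{proof}
Choose the $F_{ij}$ independently and uniformly at random. There are always $\gamma(q+1)$ points above $\PP^1(\FF_q)$. So fix $x\in\FF_{q^d}\setminus\FF_q$. It suffices to show that the expected number of points of $Y^\circ(\FF_{q^d})$ above $x$ is at most $1+dq^{-n}$.

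Let $T$ be the $\FF_q$-span of $t_1(x)$ and $t_2(x)$. A non-trivial relation $c_1t_1(x)+c_2t_2(x)=0$ would give $(c_1+c_2x)/P(x)\in\FF_q$. This is impossible, because $x$ has degree $d>2$ over $\FF_q$. So $\dim T=2$.

Fix $z\in\FF_{q^d}^n\setminus Z$. Some $Q\in\mathcal Q$ does not vanish at $z$, and every block contains an index $j$ with $z_j\neq0$. So for each $i$, the set of values at $z$ of the elements of $E_i$ contains a non-zero multiple of $V_z^4$. Let $A_z$ be the image of $V_z^4$ under the automorphism $\alpha\mapsto\alpha^s$ of $\FF_{q^d}$. It is an $\FF_q$-subspace of the same dimension. The additive map
\[
E_i\times E_i\to\FF_{q^d},\qquad(F_1,F_2)\mapsto t_1(x)F_1(z)^s+t_2(x)F_2(z)^s
\]
then has an image containing a non-zero multiple of $TA_z$. Hence the $i$-th equation in \eqref{eq:system} holds at $(x,z)$ with probability at most $1/\#(TA_z)$.

These $n$ events are independent. So the expected number of points above $x$ is at most $\sum_z(\#(TA_z))^{-n}$, and Corollary \ref{cor:kneser} gives the required bound.
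\end{proof}

\subsection*{Step 4.}
Choose the $F_{ij}$ as in Lemma \ref{lem:average}. Since $\gamma\leq q^n\leq q^{2d/5}$ and $d\leq3n$, we have
\[
\#Y^\circ(\FF_{q^d})\leq(1+o(1))\,q^d\qquad\text{as }\gamma\to\infty.
\]
Now consider any connected component of $Y^\circ$. Its compactification has no $\FF_{q^d}$-points above $\pp$, because $d$ is odd. By Lemma \ref{lem:cover} and the Weil bound, the component has at least
\[
q^d-40r\gamma\,q^{d/2}\geq q^d-40r\,q^{9d/10}=(1-o(1))\,q^d
\]
points over $\FF_{q^d}$. For large $\gamma$ there is therefore only one component.

Let $C$ be the smooth compactification of $Y^\circ$. By Lemma \ref{lem:cover} it is a curve of genus at most $20r\gamma$, and $x\colon C\to\PP^1$ is a map of degree $\gamma$ in which every rational point splits completely. So $\#C(\FF_q)=\gamma(q+1)$, and \eqref{eq:gon} shows that $C$ has gonality $\gamma$. This proves Theorem \ref{thm:every}.

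\end{document}
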